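\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}

\title{All invertible $C_n^{(1)}$, $D_n^{(1)}$ and $A_{2n-1}^{(2)}$ reflection K-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine every invertible solution of the boundary Yang-Baxter equation for the $C_n^{(1)}$, $D_n^{(1)}$ and $A_{2n-1}^{(2)}$ vertex models, for all $n\ge3$ and $q$ not a root of unity. No regularity, symmetry or sparseness is assumed. The solutions form eight explicit families. We prove that each family solves the equation and that the list is complete.
\end{abstract}

\begin{center}Keywords: reflection equation, K-matrices, vertex models\end{center}

\section{Introduction}

An integrable vertex model with bulk weights $R$ stays integrable in the presence of a boundary if the boundary weights obey the reflection equation \cite{Ch,Sk}
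\begin{equation}
R_{12}(x/y)K_1(x)R_{21}(xy)K_2(y)=K_2(y)R_{12}(xy)K_1(x)R_{21}(x/y),\label{RE}
\end{equation}
where $x=e^u$ and $y=e^v$. The weights at the opposite boundary follow by duality \cite{MN}. We study (\ref{RE}) for the vector $R$-matrices \cite{Ji,Ba} of types $C_n^{(1)}$, $D_n^{(1)}$ and $A_{2n-1}^{(2)}$.

Lima-Santos and Malara \cite{LM,ML} attacked these models by direct computation. They obtained regular non-diagonal solutions with $n$, $n-1$ and $1$ free parameters, and a list of diagonal ones. Regelskis and Vlaar \cite{RV1} found many more for the untwisted models, as intertwiners of coideal subalgebras. They conjectured completeness for one subclass: symmetrizable matrices with at most two non-zero entries in each row and column. Appel and Vlaar \cite{AV} later constructed $K$-matrices for general quantum affine symmetric pairs. These constructions do not show that other solutions are absent.

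Among the non-exceptional trigonometric models of arbitrary rank, a complete classification is, to our knowledge, available only for $A_{n-1}^{(1)}$ \cite{RV2}. Recent work on the constant equation treats general linear type \cite{AM} and small orthosymplectic cases \cite{RS}. Here we settle the problem for the three series of \cite{LM}.

\medskip\noindent\textbf{Theorem.} \emph{Let $n\ge3$ and let $q$ not be a root of unity. A matrix $K$, meromorphic in $u\in\mathbb C$ and with $\det K\not\equiv0$, solves (\ref{RE}) if and only if it is equivalent, in the sense of Section 2.1, to a member of one of the Families I--VIII below.}
\medskip

Many components of (\ref{RE}) are components of the two type $A$ reflection equations, and we treat them by separation of variables as in \cite{RV2}. The others are controlled by boundary crossing \cite{GZ} and by a criterion which shows that the most complicated components are redundant.

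Section 2 sets up the equations and proves this criterion. Section 3 treats the dense solutions and Section 4 the sparse symmetrizable ones. Section 5 gives the diagonal solutions and their triangular extensions, and Section 6 the remaining cases. Section 7 compares the result with earlier work.

\section{Reflection Equations}

\subsection{The $R$-matrices and their symmetries}

Put $N=2n$, $i'=N+1-i$ and $\lambda=q-q^{-1}$. The models $C_n^{(1)}$, $D_n^{(1)}$, $A_{2n-1}^{(2)}$ correspond to the signs $(\epsilon_0,\epsilon_n)=(-1,-1)$, $(1,1)$, $(-1,1)$. We also admit $(1,-1)$, which is $A_{2n-1}^{(2)}$ in another gauge. Let
\[
\xi=\epsilon_0\epsilon_nq^{2n-\epsilon_0-\epsilon_n},\qquad t_i=q^{i-n}\ \ (i\le n),\qquad t_i=\epsilon_nq^{i-n-\epsilon_n}\ \ (i>n),
\]
and $\tau_i=t_i/t_{i'}$. For $i\le n$ we have $\tau_i=\epsilon_nq^{2(i-n)+\epsilon_n-1}$, and this formula defines $\tau_0$. Let $\theta_{ij}=0,\frac1{1+q},1$ for $i<j$, $i=j$, $i>j$, and
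\[
p_{ij}(x)=\lambda\Big(\frac1{1-x}-\theta_{ij}\Big),\qquad \tilde p_{ij}(x)=-p_{ji}(1/x),\qquad r_{ij}(x)=-\tilde p_{ij}(x/\xi)\frac{t_i}{t_j}.
\]
Jimbo's matrix, divided by $q(x-1)(x-\xi)$, is
\begin{equation}
R(x)=1+\sum_{i,j}p_{ij}(x)E_{ij}\otimes E_{ji}+\sum_{i,j}r_{ij}(x)E_{ij}\otimes E_{i'j'}.\label{R}
\end{equation}
It obeys the Yang-Baxter equation, $R_{21}=R_{12}^{t_1t_2}$, and $R_{12}(x)R_{21}(1/x)$ is scalar.

Solutions are \emph{equivalent} if they are related by the following operations.
\begin{itemize}
\item Multiplication by a scalar function, $x\to-x$, and transposition.
\item Conjugation by the \emph{torus} of constant matrices $\mathrm{diag}(h_a)$ with $h_ah_{a'}=1$.
\item The \emph{exchange} $k_{ab}\to x^{\varsigma_a+\varsigma_b-1}k_{ab}$, followed by the shift $a\to a+n \bmod N$. Here $\varsigma_a=1$ for $a\le n$ and $\varsigma_a=0$ otherwise. The corresponding gauge transformation of (\ref{R}) replaces $t$ by $(t_{n+1},\dots,t_N,\xi t_1,\dots,\xi t_n)$, so it interchanges $\epsilon_0$ and $\epsilon_n$.
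\item The \emph{swaps}: $n\leftrightarrow n+1$ when $\epsilon_n=1$, and its conjugate by the exchange when $\epsilon_0=1$.
\end{itemize}

\subsection{Components}

Write $k_{ab}=\psi_{ab'}t_b$ and $k_a=k_{aa}$. A pair $\{a,a'\}$ is a \emph{class}, and a set of indices containing no class is \emph{isotropic}. For $b\ne a'$ we call $\{a,b\}$ a \emph{link} if $\psi_{ab}$ or $\psi_{ba}$ is non-zero. A link is a \emph{loop} if $a=b$ and an \emph{edge} otherwise. The ends of all links form the \emph{support} $S$. An index is \emph{free} if its class does not meet $S$.

We use, with either choice of $\sqrt\xi$,
\begin{gather*}
X=x/\sqrt\xi,\quad Y=y/\sqrt\xi,\quad z=qX,\quad\zeta=qY,\quad \mathcal N(F)=F(x)F(1/x),\\
F\cdot G=F(x)G(y),\qquad [F,G]=\frac y{y-x}(F\cdot G-G\cdot F),\\
p_{ab}=p_{ab}(x/y),\qquad p^+_{ab}=p_{ab}(xy),\qquad s_{ab}=\tilde p_{ab}(XY),\\
T(a,b,c,d)=(s_{bc}\psi_{ab}+p_{ab}s_{ac}\psi_{ba})\cdot\psi_{cd}-(s_{ad}\psi_{dc}+p_{dc}s_{ac}\psi_{cd})\cdot\psi_{ba}.
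\end{gather*}
Let $\Omega(x,y)$ be the left side of (\ref{RE}) minus the right side. For $a\ne b'$, $c\ne d'$ and $a\ne c$,
\begin{multline*}
\Omega_{ab,cd}=p_{ab}k_{bc}\cdot k_{ad}-p_{cd}k_{ad}\cdot k_{bc}-t_ct_dT(a,b,c',d')\\
+\delta_{bc}\sum_gp^+_{bg}k_{ag}\cdot k_{gd}-\delta_{ad}\sum_gp^+_{ag}k_{gc}\cdot k_{bg}.
\end{multline*}
We single out two sets of equations. The equation $E[a,b,c,d]$ applies when no two indices are conjugate, except possibly $b$ and $d$:
\begin{equation}
p_{ab}\psi_{bc}\cdot\psi_{ad}-p_{dc}\psi_{ad}\cdot\psi_{bc}=T(a,b,c,d).\label{E}
\end{equation}
The equation $B[a,d;b]$ is $\Omega_{ab,bd}=0$, for $b\notin\{a,a',d'\}$.

\subsection{Unitarity and crossing}

The residue of $B[a,d;b]$ at $xy=1$ is $(K(x)K(1/x))_{ad}=\delta_{ad}(K(1/x)K(x))_{bb}$. Since $n\ge3$, this gives \emph{unitarity}: $K(x)K(1/x)$ is scalar.

The residue of $R$ at $x=\xi$ has rank one. Hence at $x=\xi y$ the covector $\sum_gt_g^{-1}\langle gg'|K_1(x)R_{21}(xy)K_2(y)$ is proportional to $\sum_gt_g\langle gg'|$. Let $\bar F(x)=F(\xi/x)$, let $\psi=\sum\psi_{ab}|ab\rangle$, and let $P$ be the permutation. With unitarity we obtain \emph{crossing}:
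\begin{equation}
PR(X^{-2})\,\bar\psi=\phi\,\psi\label{cr}
\end{equation}
for a scalar function $\phi\ne0$. Call a pair $(F,G)$ \emph{admissible} if
\[
\phi F=\bar G-\frac{\lambda}{1-X^2}\bar F,\qquad \phi G=\bar F-\frac{\lambda X^2}{1-X^2}\bar G.
\]
The diagonal part of (\ref{cr}) is $\phi k_a=\tau_a\bar k_{a'}-\tilde p_{aa'}(X^2)\bar k_a+\sum_gp_{ag}(x^2)\tau_g\bar k_{g'}$. Differences of consecutive equations, together with $x$ times the first minus $1/x$ times the last, remove the sum. Thus (\ref{cr}) is equivalent to the admissibility of
\begin{gather}
(\psi_{ab},\psi_{ba})\quad(a<b\ne a'),\qquad(\psi_{aa},q\psi_{aa}),\notag\\
J_i=\big(k_{i+1}-k_i,\ q\tau_i(k_{(i+1)'}-k_{i'})\big)\quad(0<i<n),\label{J}\\
J_0=(xk_1-k_N/x)(1,\chi_0),\qquad J_n=(k_{n+1}-k_n)(1,\chi_n),\notag
\end{gather}
where $\chi_i=-\epsilon_iq^{-\epsilon_i}$. The definition has three direct consequences.
\begin{enumerate}
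\item[(a)] Each component of an admissible pair determines the other. If $(F,G)$ is admissible, so is $(G/X,XF)$.
\item[(b)] For constant $\chi$, the pair $(1,\chi X)$ can be admissible only if $\chi=\pm1$, and $(1,\chi)$ only if $\chi\in\{q,-q^{-1}\}$. When $(1,\chi)$ is admissible, a pair $(F_0+F_1/X,\,G_0+G_1X)$ with constant coefficients is admissible exactly if $G_0=\chi F_0$ and $F_1=\chi G_1$.
\item[(c)] For $e=\rho+\sigma z$ put $\tilde e=\sigma+\rho z$ and $e^*=z\tilde e$, and let $L=1-z^2$. The \emph{standard} links
\begin{equation}
(\psi_{ab},\psi_{ba})=(e,-q^{-1}e^*)\quad(a<b),\qquad\psi_{aa}=l_aL\quad(l_a\in\mathbb C)\label{std}
\end{equation}
are all admissible for one and the same $\phi$.
\end{enumerate}

\subsection{A sufficient set of equations}

\textbf{Criterion.} \emph{Let $K$ be invertible and satisfy (\ref{E}) and (\ref{cr}), and let $K$ and $K^t$ satisfy the equations $B$. Assume that (i) $S$ is isotropic or $K$ is torus-conjugate to a symmetric matrix, and (ii) if $\{i,m\}$ and $\{m',j\}$ are links and $i\ne j'$, then $\{i,j\}$ is a link. Then $K$ solves (\ref{RE}).}

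\medskip\noindent\emph{Proof.} Unitarity of $R$ and of $K$ gives
\begin{gather}
R_{21}(y/x)\,\Omega(x,y)=-P\Omega(y,x)P\,R_{21}(x/y),\label{s1}\\
K_2(1/y)\,\Omega(x,y)=-\Omega(x,1/y)\,K_2(y).\label{s2}
\end{gather}
Right multiplication of $K_1$ by $R_{21}(xy)$ acts on the second index of $\psi$, and on space 2, as $R(\xi/xy)$. By the Yang-Baxter equation, the matrix $(\Omega_{ab,cd})_{a,c}$ therefore obeys (\ref{cr}) in $x$, for fixed $b,d,y$.

\emph{Step 1: components with $a\ne b'$ and $c\ne d'$.} They vanish for $a\ne c$ by hypothesis. Let $a=c$ and $b\ne d$. In the block with rows $ab,ba$ and columns $ad,da$, the matrix $\Omega$ has at most one non-zero entry. The corresponding blocks of $R$ have no zero entry, so (\ref{s1}) forces it to vanish. The entries $\Omega_{ab,ab}$ change sign under $K\to K^t$ and are torus invariant. They vanish by (i), since for isotropic $S$ they involve only the diagonal of $K$.

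\emph{Step 2: what can remain.} Denote $\Omega_{ab,cd}$ by the word $\langle b\,a\,c'd'\rangle$, so that crossing acts on the middle letters. If $k\ne l'$, the words $\langle b\,k\,l\,d\rangle$ and $\langle b\,l\,k\,d\rangle$ vanish together. By Step 1, $\langle b\,k\,k'd\rangle$ can be non-zero only for $k\in\{b',d\}$. If $b\ne d$ this set is isotropic. Crossing then makes these words vanish, because the principal minors of $(\delta_{kl}+r_{kl})$ are not identically zero. It follows that $\langle m\,m'i\,j\rangle$ and $\langle j\,i\,m'm\rangle$ vanish unless $m\in\{i',j\}$.

\emph{Step 3: $j=i'$.} On the span of the $|mm'\rangle$ we now have $\Omega=P\Theta$ with $\Theta$ diagonal. Equation (\ref{s1}) becomes $R_{12}(y/x)\Theta=\Theta'R_{21}(x/y)$ with $\Theta'$ diagonal. If one entry of $\Theta$ is non-zero, all are. Comparing the cross-ratios of a $2\times2$ principal block on two non-conjugate indices shows that $q^2w+q^{-2}/w$ takes equal values at $w=x/(\xi y)$ and $w=y/(\xi x)$. Then $\xi^2=q^4$, which is false for $n\ge3$.

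\emph{Step 4: $j\ne i'$.} The remaining components are
\[
\Omega_1=\Omega_{ii',i'j'},\quad\Omega_2=\Omega_{j'j,i'j'},\quad\Omega_3=\Omega_{ij,jj'},\quad\Omega_4=\Omega_{ij,i'i}.
\]
After an exchange, some index $k$ of another class lies outside the interval between $i'$ and $j$. Put $\varkappa=t_j/t_{i'}$. The entries of (\ref{s1}) in row $k'k$ and in column $kk'$ give $\Omega_2=-\varkappa\Omega_1$ and $\Omega_4=-\varkappa\Omega_3$.

Under crossing, $\Omega_1$ and $\Omega_4$ transform as loops. Hence $t_{i'}^{-1}\Omega_2|j'i\rangle+t_j^{-1}\Omega_3|ij'\rangle$ lies in the eigenspace of $PR$ that contains $|ii\rangle$. For $i\ne j$ this gives $\Omega_3=q^{\mathrm{sgn}(i-j')}\varkappa\Omega_2$. For $i=j$ it gives $\Omega_3=-\varkappa^2\Omega_2$. If in addition $\varkappa=1$, the vector is a multiple of $|n,n+1\rangle-|n+1,n\rangle$, which has another eigenvalue, so it is zero. In all other cases $\Omega_4=C\Omega_1$, where $C$ is $\pm$ a non-zero power of $q$ and is the same for $(i,j)$ and $(j,i)$.

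Suppose $\Omega_1\ne0$. The entry $(ij,i'j')$ of (\ref{s2}) is
\[
k_{ji'}(1/y)\,\Omega_1(x,y)=-C\,\Omega_1(x,1/y)\,k_{ij'}(y),
\]
so $\mathcal N(k_{ji'})=C^2\mathcal N(k_{ij'})$. By (\ref{s1}) and the minors of Step 2, the function $\Omega_1$ for $(j,i)$ is also non-zero. The same relation thus holds with $i\leftrightarrow j$. As $C^4\ne1$, the pair $\{i,j\}$ is not a link. By (ii), no product of two entries of $K$ has the torus weight of $\Omega_1$, a contradiction. $\square$

\medskip Conditions (i) and (ii) can be read off from each family below.

\section{General Solutions}

From now on $K$ is an invertible solution.

\subsection{Non-diagonal matrix elements}

The equation $E[a,b,a,d]$ is
\begin{equation}
U_{ab}\cdot\psi_{ad}=U_{da}\cdot\psi_{ba},\qquad U_{ab}=p_{ab}(1-s_{aa})\psi_{ba}-s_{ba}\psi_{ab}.\label{U}
\end{equation}
Take an edge with $d=b>a$ and fix a generic $x$. Then $(Y-X)(1-XY)(U_{ba},U_{ab})$ has the form $(e(\zeta),-q^{-1}e^*(\zeta))$ with $e\ne0$. So every edge is a scalar function times a standard one. For a standard link,
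\[
U_{ab}=\frac{\lambda XL(z)}{q(Y-X)(1-XY)}\,\psi_{ba}(y).
\]
By (\ref{U}), links with a common end have the same scalar function. By $E[a,a,c,c]$, so do loops in different classes. For standard links the last formula turns $T$ into
\begin{multline}
T=(s_{bc}-s_{ba})\psi_{ab}\cdot\psi_{cd}-(s_{ad}-s_{cd})\psi_{dc}\cdot\psi_{ba}\\
+q^{\mathrm{sgn}(c-a)}(p_{ab}\psi_{ba}\cdot\psi_{cd}-p_{dc}\psi_{cd}\cdot\psi_{ba}).\label{T}
\end{multline}
Standard links solve all equations (\ref{E}) whose indices lie in two classes. Indeed, these consist of (\ref{U}) and of the six-vertex reflection equation, whose general solution \cite{dV} is (\ref{std}).

The system (\ref{E}) is cyclically symmetric. The least index $a$ may be made the greatest, if row $a$ of $\psi$ is multiplied by $X$ and column $a$ by $1/X$. For $a,c,d$ in three classes we may thus assume $a<c,d$. Then $E[a,a,c,d]$ reads
\[
p_{aa}\psi_{ac}\cdot\psi_{ad}-p_{dc}\psi_{ad}\cdot\psi_{ac}=s_{ac}\big((1+p_{aa})\psi_{aa}\cdot\psi_{cd}-(\psi_{dc}+p_{dc}\psi_{cd})\cdot\psi_{aa}\big).
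\]
If the left side vanishes for both orders of $c,d$, then $\psi_{ac}\psi_{ad}=0$, because $p_{aa}^2\ne p_{cd}p_{dc}$. If the right side vanishes with $\psi_{aa}\ne0$ and $c<d$, then $x=q^2y$ gives $\psi_{dc}=q\psi_{cd}$, which no edge satisfies. Therefore
\begin{equation}
\{a,c\},\{a,d\}\text{ are links}\iff\{a,a\},\{c,d\}\text{ are links}.\label{tri}
\end{equation}
When this happens, all six links on $a,c,d$ are present, and we speak of a \emph{triangle}.

Put $\{e\}=\rho(1+z\zeta)+\sigma(z+\zeta)$. For a triangle with $a<c<d$, (\ref{T}) gives
\[
[\psi_{ac},\psi_{ad}]+\psi_{ad}\cdot\psi_{ac}-\frac{\psi_{ac}\cdot\psi_{ad}}{1+q}=q\,l_a\{\psi_{cd}\}.
\]
Comparing coefficients, the three edges are multiples of $1-z$ for a suitable sign of $\sqrt\xi$. After division by $1-z$ we have $\psi_{ab}=c_{ab}\omega_{ab}$, where $c_{ab}=c_{ba}$, $c_{aa}c_{cd}=c_{ac}c_{ad}$ and
\[
\omega_{ab}=1,\quad\frac{1+qX}{1+q},\quad X\qquad\text{for}\quad a<b,\quad a=b,\quad a>b.
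\]

Assume for the rest of this section that there is a triangle. Any edge avoids the class of one of its vertices, and any loop avoids the classes of one of its edges. By (\ref{tri}), every index of $S$ has a loop and lies in a triangle. Applying (\ref{tri}) again, any two non-conjugate indices of $S$ are linked. The sign of $\sqrt\xi$ and the relations among the $c_{ab}$ propagate through triangles with a common edge. Hence $c_{ab}=v_av_b$, with $v_a\ne0$ exactly on $S$, and
\begin{equation}
K=G+D,\qquad G_{ab}=v_av_{b'}t_b\,\omega_{ab'}\quad\text{for all }a,b,\qquad D\text{ diagonal}.\label{GD}
\end{equation}
The matrix $\omega$ is Gandenberger's solution of the twisted type $A$ equation \cite{Ga,RV2}. That is, $\psi=\omega$ satisfies the identity (\ref{E}) for \emph{all} indices, conjugate or not. This can also be checked by substitution, taking $a$ to be the least index.

\subsection{Diagonal matrix elements}

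Let $w_a=v_av_{a'}t_a$. By the identity just quoted, $B[a,d;b]$ with $a\ne d$ and $a,d'\in S$ becomes $\mathcal B_b(a,d)=0$, where
\begin{equation}
\mathcal B_b(a,d)=(p_{ab}D_b+p^+_{ba}D_a)\cdot\omega_{ad'}+\omega_{ad'}\cdot(p^+_{bd}D_d-p_{bd}D_b)+\sum_gw_g\,p^+_{bg}\,\omega_{ga'}\cdot\omega_{gd'}.\label{Bd}
\end{equation}
To each \emph{cut} $\kappa=b+\frac12$ attach $\Delta_\kappa=D_{b+1}-D_b$ and $W_\kappa=(qw_b+w_{b+1})/(1+q)$. Here $D_{N+1}=x^2D_1$ and $w_{N+1}=\xi w_1$. For a cut not adjacent to $a,a',d'$, subtraction gives
\begin{equation}
p_{a\kappa}\Delta_\kappa\cdot\omega_{ad'}-p_{\kappa d}\,\omega_{ad'}\cdot\Delta_\kappa=\lambda W_\kappa\,\omega_{\kappa a'}\cdot\omega_{\kappa d'}.\label{cut}
\end{equation}
Let $a<\kappa<a'$. The choice $d=a'$ gives $\Delta_\kappa=W_\kappa(1-X)+C(1+z)$ with $C$ constant. A choice of $d$ strictly between $a$ and $a'$ then gives $C=0$. It also gives $W_\kappa=0$ if $\kappa$ is not between $d$ and $d'$. The conditions $W_\kappa=\Delta_\kappa=0$ pass to the mirror cut $N+1-\kappa$. For $W$ this follows from $w_{a'}=w_a/\tau_a$. For $\Delta$ it follows from (a), because $G$ then contributes a multiple of the admissible pair $(1,X)$ to (\ref{J}).

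Let $\ell+1$ and $r\le n$ label the first and the last class meeting $S$. There is a third such class between them. We apply (\ref{cut}) with $a$ in the first class, transposing if necessary, and repeat this after the exchange. This determines every $\Delta_\kappa$:
\begin{itemize}
\item $W_\kappa=\Delta_\kappa=0$ for $\ell+1<\kappa<r$ and for the mirror cuts;
\item $\Delta_\kappa=W_\kappa(1-X)X^k$, with $k=-1,0,1$ for $\kappa<\ell+1$, $r<\kappa<r'$, $\kappa>(\ell+1)'$.
\end{itemize}
In particular $w_{a+1}=-qw_a$ for $\ell<a<r$. If these $w_a$ vanish, then $D=0$ and $S$ is isotropic, so $K$ is singular. Hence $S$ consists of $\ell+1,\dots,r$ and their conjugates.

To write the result, take constants with $\gamma_1\gamma_2=\delta_1\delta_2=-\Gamma$ and set
\[
\beta=\gamma_1+\gamma_2,\qquad\alpha=\delta_1+\delta_2,\qquad f=\frac{\beta+\alpha x}{1-x^2}.
\]
With exponents denoting multiplicities, define
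\begin{equation}
\Lambda=\mathrm{diag}\big((f+\delta_1/x)^{\ell},\ f^{\,r-\ell},\ (f-\gamma_2)^{N-2r},\ (f-\beta)^{r-\ell},\ (f-\beta-\delta_2x)^{\ell}\big).\label{La}
\end{equation}
This is the diagonal of a symmetric type $A$ solution of \cite{RV2}.

\medskip\noindent\textbf{Family I.} Let $0\le\ell$ and $\ell+2\le r\le n$. Let $v_a\ne0$ exactly for $\ell<a\le r$ and the conjugate indices, with $v_{a+1}v_{(a+1)'}=-v_av_{a'}$ for $\ell<a<r$. Then $K=G+(1-X)\Lambda$, where $G$ is given by (\ref{GD}) and
\[
(\gamma_1,\gamma_2,\delta_1,\delta_2)=-\frac1{1+q}\Big(w_{r'},\ qw_r,\ \sqrt\xi\,w_{\ell+1},\ \frac{qw_{(\ell+1)'}}{\sqrt\xi}\Big).
\]

We check the Criterion. Equations (\ref{E}) hold. Each $J_i$ is a multiple of $(1,X)$, $(1+z)(1,q)$ or $(1+z)(q/X,X)$, so crossing holds.

For $a\ne d$, split $w_g$ into $w_g/(1+q)$ on the cut to its left and $qw_g/(1+q)$ on the cut to its right. The sum in (\ref{Bd}) becomes $\sum_\kappa W_\kappa p^+_{b\kappa}\omega_{\kappa a'}\cdot\omega_{\kappa d'}$. Moreover $D_b=-\lambda^{-1}\sum_\kappa p_{b\kappa}(x^2)\Delta_\kappa$. The coefficient of each non-zero $W_\kappa$ in (\ref{Bd}) then vanishes, by
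\[
(1-X)\omega_{ad'}(y)-(1-Y)\omega_{ad'}(x)=Y-X.
\]
For $a=d$ the splitting leaves a remainder at $g=a'$, and $w_a\mathcal B_b(a,a)=\Gamma(1-X)(1-Y)p^+_{ba'}$ for $a\in S$. Put
\[
Q_{ab}(k)=p_{ab}k_b\cdot k_a-p_{ba}k_a\cdot k_b+p^+_{ba}k_a\cdot k_a-p^+_{ab}k_b\cdot k_b .
\]
The equation $B[a,a;b]$ is $Q_{ab}(D)+w_a\mathcal B_b(a,a)-w_b\mathcal B_a(b,b)=0$, that is,
\begin{equation}
Q_{ab}(\Lambda)+\Gamma(\delta_{a\in S}\,p^+_{ba'}-\delta_{b\in S}\,p^+_{ab'})=0.\label{QL}
\end{equation}
For $a<b$ and non-zero $k_a,k_b$, the equation $Q_{ab}(k)=0$ says that $k_b/k_a$ is one of the \emph{elementary} functions
\[
g_\mu=x\,\frac{x+\mu}{1+\mu x},\qquad\mu\in\mathbb C\cup\{\infty\}.
\]
If both or neither of $a,b$ lie in $S$, then $\Lambda_b/\Lambda_a$ is elementary and the $\Gamma$-terms cancel. In the mixed cases (\ref{QL}) follows by substitution, using $x^2f=f-\beta-\alpha x$ and
\begin{equation}
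\frac{f(x)+f(y)-\beta}{1-xy}=\frac{yf(y)-xf(x)}{y-x}.\label{key}
\end{equation}
Thus Family I consists of solutions, and it contains every solution with a triangle.

\section{Reduced Solutions}

Suppose now that there is no triangle. By (\ref{tri}), the edges at a given index all go to one class, and a loop lies in one of the two classes of every edge. In this section and the next we assume that each index carries at most one link.

\subsection{Two-dimensional blocks}

Unitarity gives $k_{ag}k_{gd}=0$ for distinct $a,g,d$, so $K$ is a direct sum of blocks of size one and two. Loops and edges do not coexist. Two edges are either conjugate or lie in four classes.

Normalize an entry $k_{ad}$, $a<d$, to $1$. Entries below the diagonal are treated by transposition. The component $\Omega_{aa,aa}$ is a non-zero multiple of $k_{ad}\cdot k_{da}-k_{da}\cdot k_{ad}$, so $k_{da}$ is a constant $\Gamma$. The equation $B[a,d;b]$ is
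\begin{equation}
p_{ab}k_b(x)-p_{bd}k_b(y)+p^+_{ba}k_a(x)+p^+_{bd}k_d(y)=0.\label{B1}
\end{equation}
If $d\ne a'$, the case $b=d$ shows that $(1-y^2)k_d(y)/y$ is linear in $y$. Solving, we find constants $\alpha,\beta$ such that, for $b\notin\{a',d'\}$,
\begin{equation}
k_a=f,\qquad k_d=f-\beta,\qquad k_b=\begin{cases}f+\delta/x&b<a,\\ f-\gamma&a<b<d,\\ f-\beta-\delta x&b>d,\end{cases}\label{prof}
\end{equation}
where the constants $\gamma,\delta$ may depend on $b$.

If $d=a'$, we may take $b<a$ after an exchange. Then (\ref{B1}) is
\[
(1-xy)\big(yk_b(y)-xk_b(x)\big)=(y-x)\big(k_a(x)+k_d(y)\big).
\]
By symmetry in $x,y$, the difference $k_a-k_d$ is constant. Eliminating $k_b(x)$ between two values of $y$ shows that $(1-x^2)k_a$ is quadratic. With (\ref{key}) we get
\begin{equation}
k_a=f+C,\qquad k_d=f-\beta-C,\qquad k_b=f+\delta/x,\label{lone}
\end{equation}
and $k_{b'}/x^2$ has the same form as $k_b$. Rule (b) for $J_{a-1}$ gives $C(1+\tau_{a-1})=0$. So $C=0$, and (\ref{prof}) holds for loops too.

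Since $f(1/x)=\beta-f(x)$, the scalar in the unitarity relation is $f(\beta-f)+\Gamma$. For free $b$, unitarity therefore requires
\begin{equation}
\gamma(\beta-\gamma)=-\Gamma,\qquad\delta(\alpha-\delta)=-\Gamma.\label{roots}
\end{equation}

For edges $\{a,d\}$ and $\{b,c\}$ in four classes, (\ref{E}) gives $\psi_{bc}/\psi_{ad}\propto x^{\theta_{dc}-\theta_{ab}}$ for all orientations. There are three cases.
\begin{itemize}
\item The edges span disjoint intervals. Both have $e\propto z$.
\item They are nested. The inner one has $e\propto z$ and the outer one $e\propto1$.
\item They interlace. Both are proportional to $(1,X)$, with the same sign of $\sqrt\xi$ by (a).
\end{itemize}
Conversely, substitution gives $T=0$ for two such edges in the first and third cases, so all their equations (\ref{E}) hold.

The constant $\Gamma$ is the value of $K(x)K(1/x)/\mathcal N(k_{ad})$ at $x=0$. Entries of non-conjugate blocks have monomial ratios, so $\Gamma$ vanishes for all blocks or for none. The case $\Gamma=0$ is left to Section 5.

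Let $\Gamma\ne0$, and let $\{a,b\}$ be an edge with $a<b$. By (a), the conjugate edge is proportional to it. Hence its two blocks have the same $\Gamma$, and $\mathcal N(k_{ba'}/k_{ab'})=1$ at $x=0$. As $k_{ba'}/k_{ab'}=-t_be^*/(qt_ae)$, this says
\[
\tau_b/\tau_a=q^2\quad(\rho=0),\qquad\xi^2/q^2\quad(\sigma=0),\qquad\xi\quad(\rho\sigma\ne0).
\]
Since $q$ is not a root of unity, after swaps only two possibilities remain:
\begin{itemize}
\item all edges are of the form $\{a,a+1\}$ with $e\propto z$;
\item $\epsilon_0=\epsilon_n$, and all edges are of the form $\{a,a+n\}$ with $\rho\sigma\ne0$.
\end{itemize}

\subsection{Loops and short edges}

Put $\chi=q$ for loops and $\chi=-q^{-1}$ for edges $\{a,a+1\}$. All non-diagonal entries can be made constant, and $(1,\chi)$ is admissible. All blocks have the same $f$, because $f$ is fixed by its poles at $x=\pm1$.

A free index $b\le n$ between two indices of $S\cap[1,n]$ would have $f+\delta/x=f-\gamma$, contradicting (\ref{roots}). So $S\cap[1,n]=\{\ell+1,\dots,r\}$. Two non-conjugate free indices between $r$ and $r'$ have an elementary ratio of order zero at $x=0$, so their entries agree. The same holds for the outer indices after the exchange. The diagonal is thus $\Lambda$, except possibly at $n+1$ when $r=n-1$, or at $N$ when $\ell=1$, where the other root of (\ref{roots}) may occur. Rule (b) for $J_r$, $J_n$, $J_\ell$ and $J_0$ gives the following.

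\medskip\noindent\textbf{Families II and III.} Let $0\le\ell<r\le n$ and $\Gamma\ne0$. The diagonal of $K$ is $\Lambda$, and the other non-zero entries are constants:
\begin{itemize}
\item Family II ($\chi=q$): $k_{aa'}k_{a'a}=\Gamma$ for $\ell<a\le r$.
\item Family III ($\chi=-q^{-1}$, $r-\ell$ even): for $a=\ell+1,\ell+3,\dots,r-1$,
\[
k_{a,(a+1)'}=-k_{a+1,a'}=c_a,\qquad k_{(a+1)',a}=-k_{a',a+1}=\Gamma/c_a.
\]
\end{itemize}
The parameters obey
\begin{equation}
q\tau_r\gamma_1+\chi\gamma_2=0,\qquad\delta_1+q\xi\tau_\ell\chi\,\delta_2=0.\label{ends}
\end{equation}
The first condition is dropped if $r=n$ and $\chi=\chi_n$, and the second if $\ell=0$ and $\chi=\chi_0$. Family III has two further options, which can be combined. If $\epsilon_n=1$ and $r=n-1$, one may replace $\Lambda_{n+1}$ by $f-\gamma_1$ and drop the first condition. If $\epsilon_0=1$ and $\ell=1$, one may replace $\Lambda_N$ by $f-\beta-\delta_1x$ and drop the second.

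\medskip Crossing, (\ref{E}) and (\ref{B1}) hold by construction. It remains to check $B[a,a;b]$. Its $T$-term occurs only if $\{a,b\}$ is an edge. For $a<b$, $\psi_{ab}=e$ and $\psi_{b'a'}=Ce$, formula (\ref{T}) gives
\begin{equation}
T(a,b,b',a')=\lambda C\big(\theta_{b'b}\,e\cdot e+q^{-2}\theta_{aa'}\,e^*\cdot e^*+q^{\mathrm{sgn}(b'-a)-1}(\rho^2-\sigma^2)z\zeta\big).\label{T0}
\end{equation}
This vanishes in Family III. So $B[a,a;b]$ has the form (\ref{QL}), and the Criterion applies.

\subsection{Long edges}

For edges $\{a,a+n\}$ the blocks are $\{a,n+1-a\}$ and their conjugates. The index $1$ belongs to a block. Otherwise, by (\ref{prof}) and (\ref{roots}), $k_n/k_1$ would vanish at $x=0$ according to a block of the first half, and would not according to a block of the second. Gaps are excluded as before, and the free entries in each half agree. Hence
\begin{equation}
K=F\,\Pi\oplus F^\circ\,\Pi^\circ,\qquad
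\Pi=\mathrm{diag}\big(f^m,(f-\gamma_2)^{n-2m},(f-\beta)^m\big)+\sum_{a\le m}\Big(c_aE_{a,n+1-a}+\frac\Gamma{c_a}E_{n+1-a,a}\Big).\label{Pi}
\end{equation}
Here $F,F^\circ$ are scalar functions, and $\Pi^\circ$ has the same $c_a$ and $\Gamma$ but its own constants $\gamma^\circ_i,\delta^\circ_i$.

Put $\vartheta=q^{n-2m}$ and $\sqrt\xi=t_{n+1}/t_1$. The edges are multiples of $(F,F^\circ/\sqrt\xi)$. By (a), so are $J_m$ and $J_{n-m}$, which gives $(\gamma_1^\circ,\gamma_2^\circ)=-(\vartheta\gamma_2,\gamma_1/\vartheta)$. For $n=2m$ one gets $\beta^\circ=-\beta$, and the roots can be labelled in this way.

If $F^\circ/F$ is a monomial, as it must be for $m>1$, it equals $\pm x$ by (b). Comparing the two halves through (\ref{prof}) gives $\delta_i=\pm\gamma_i^\circ$ and $\delta_i^\circ=\pm\gamma_i$.

Otherwise $m=1$. Computing $k_2-k_{2'}$ from either block gives $F^\circ/F=x(\gamma_1+\delta_2x)/(\delta_1^\circ+\gamma_2^\circ x)$. By (\ref{std}) this equals $-x\tilde e/e$. Therefore $\delta_1^\circ=-\sqrt\xi\,\delta_2/q$ and $\gamma_2^\circ=-q\gamma_1/\sqrt\xi$, which forces $\epsilon_n=1$.

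\medskip\noindent\textbf{Family IV.} Let $\epsilon_0=\epsilon_n$, $1\le m\le n/2$ and $\Gamma\ne0$. Then $K$ is (\ref{Pi}), with
\begin{gather*}
(\gamma_1^\circ,\gamma_2^\circ,\delta_1^\circ,\delta_2^\circ)=-(\vartheta\gamma_2,\ \gamma_1/\vartheta,\ \vartheta\delta_2,\ \delta_1/\vartheta),\\
F=\delta_1^\circ+\gamma_2^\circ x,\qquad F^\circ=x(\gamma_1+\delta_2x).
\end{gather*}
The condition $\gamma_1^2=\vartheta^2\delta_2^2$ is imposed, except for $D_n^{(1)}$ with $m=1$.

\medskip Every block has the profile (\ref{prof}). When $\gamma_1^2=\vartheta^2\delta_2^2$ we have $J_0=J_n=0$, (\ref{T0}) vanishes, and the check is as in Section 4.2.

In the exceptional case write $F=\rho+\sigma z$. Then $J_0$ and $J_n$ are multiples of $z(1,-q^{-1})$, hence admissible. The only new equations are $B[a,a;b]$ for $(a,b)=(1,n+1)$ and $(n,N)$. Choose a free index $o$ between $a$ and $b$, and subtract $B[a,a;o]$ and $B[o,o;b]$, using
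\begin{equation}
Q_{ab}-Q_{ao}-Q_{ob}=\lambda[k_b-k_o,k_a-k_o]+\lambda(k_a-k_o)\cdot(k_b-k_o).\label{coc}
\end{equation}
By (\ref{T0}), both sides become $\lambda\Gamma(\rho^2-\sigma^2)z\zeta$ for the first pair, and $\vartheta^2$ times this for the second.

\section{Diagonal and Triangular K-Matrix Solutions}

\subsection{Diagonal K-matrices}

For diagonal $K$, the equations $B$ say that $k_b/k_a$ is elementary whenever $a<b\ne a'$. The order of $g_\mu$ at $x=0$ is $0$ for $g_\infty=1$, is $2$ for $g_0=x^2$, and is $1$ otherwise.

Suppose first that $k_{n+1}/k_n$ and $x^2k_1/k_N$ are also elementary. The $N$ cyclically consecutive ratios have product $x^2$, so at most two differ from $1$. By (a), their positions are mirror symmetric. Thus $K\propto(1^n,g_\mu^n)$ or $K\propto(1^\ell,g_\mu^{N-2\ell},(x^2)^\ell)$. In the first case crossing requires $\chi_0=\chi_n$, unless $J_0$ or $J_n$ vanishes. In the second case $J_\ell\propto(1,-q\tau_\ell\mu x)$, so $q\tau_\ell\mu\sqrt\xi=-1$ for one sign of $\sqrt\xi$.

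Otherwise, after an exchange, $(k_{n-1},k_n,k_{n+1})=(1,g_\mu,g_\nu)$ with $g_\nu/g_\mu$ not elementary. Counting orders leaves two cases.
\begin{itemize}
\item $g_\nu=1$ and $k_{n+2}=g_\mu$. Then $J_{n-1}\propto(1,-q\tau_{n-1})$, so $\epsilon_n=1$. A swap makes the ratio elementary.
\item $k_{n+2}=x^2$. Then $K=(1^{n-1},g_\mu,g_\nu,(x^2)^{n-1})$. Dividing by $k_{n+1}-k_n$, the pair $J_{n-1}$ becomes a constant multiple of $(\nu+1/x,\,-q\tau_{n-1}\nu(1+\mu x))$. Rule (b) gives $\epsilon_n=1$ and $\mu\nu=q^2/\xi$, including the limit $(\mu,\nu)=(0,\infty)$.
\end{itemize}

The solutions other than $(1^n,g_\mu^n)$ have a common form $D_\ell(e)$. Let $1\le\ell<n$, $j=\ell+1$ and $e=\rho+\sigma z\ne0$, where
\begin{equation}
\sigma=-\rho\quad\text{unless $j=n$ and $\epsilon_n=1$}.\label{sr}
\end{equation}
The entries of $D_\ell(e)$, including $k_1$, are determined by
\begin{gather}
k_1=\dots=k_\ell,\qquad k_j=\dots=k_{j'-1}=k_1+q^{-1}t_j\rho\,\tilde e,\qquad k_{j'}=k_1+q^{-1}t_j\sigma e,\notag\\
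k_{\ell'}=\dots=k_N=x^2k_1=k_{j'}+q^{-1}t_{j'}\rho\,ze.\label{De}
\end{gather}
All its pairs $J_i$ are standard.

\subsection{Triangular K-matrices}

We return to the case $\Gamma=0$ of Section 4. Now $S$ is isotropic, so $K$ is triangular in a reordered basis. Its diagonal is a torus limit of $K$, hence one of the solutions just found.

By (\ref{prof}), the diagonal fixes each entry $k_{ad}$ up to a constant, and $k_d/k_a$ must be elementary for $a<d$. If this ratio is $1$ or $x^2$, unitarity gives (\ref{roots}) for every $b\notin\{a',d'\}$. Then $k_b/k_a$ is a power of $x^2$ for all these $b$.

So for $(1^n,g_\mu^n)$ with $\mu\ne0,\infty$, the entries must connect the two halves. For $\mu=\infty$ all positions are allowed, and $\mu=0$ follows by the exchange. For $D_\ell(e)$ with $\rho\sigma\ne0$, each link must join $[j,j']$ to its complement. Together with the three cases for two edges in Section 4.1, this gives two families.

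\medskip\noindent\textbf{Family V.} The diagonal is $(f^n,(f-\beta)^n)$ with $f\ne0$. Choose $\chi\in\{q,-q^{-1}\}$, with $\beta=0$ unless $\chi=\chi_n$, and $\alpha=0$ unless $\chi=\chi_0$. The links are arbitrary constants with isotropic support, of the following kind.
\begin{itemize}
\item For $\chi=q$, any set of loops.
\item For $\chi=-q^{-1}$, edges $\{a_i,b_i\}$ with $a_1<b_1<a_2<b_2<\cdots$ and $\psi_{b_ia_i}=-q^{-1}\psi_{a_ib_i}$. The case $a_i\le n<b_i$ is allowed only if $\beta=0$.
\end{itemize}

\noindent\textbf{Family VI.} The diagonal is $D_\ell(e)$. The links are pairwise interlacing edges with distinct ends and isotropic support, each with exactly one end in $[j,j']$. They are standard. The polynomial of an edge is any multiple of $e$ if both ends are in the same half, and any multiple of $\tilde e$ otherwise.

\medskip Both families allow the empty set of links. They satisfy crossing, (\ref{E}) and (\ref{prof}), and $B[a,a;b]$ involves only the diagonal. By the Criterion they are solutions.

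\section{Special Cases}

There remains the case with no triangle in which some index $i$ carries two links.

\subsection{The equations at one index}

After an exchange and a transposition, the edges at $i$ go to $j,j'$ with $i<j\le n$. Normalize the links at $i$ to be standard:
\[
\psi_{ii}=l_iL,\qquad\psi_{ij}=e_+,\qquad\psi_{ij'}=e_-,\qquad e_\pm=\rho_\pm+\sigma_\pm z.
\]
Put $\mathcal D=\rho_+\sigma_--\rho_-\sigma_+$ and $H=(K\cdot K)_{ii'}/(t_{i'}(1-xy))-l_ik_i\cdot L$. By (\ref{T}), the equation $B[i,i';j]$ and its difference with $B[i,i';j']$ are
\begin{gather}
H+l_i[k_j,L]=-q^{-1}t_j\zeta\big(\rho_+\sigma_-(1+z\zeta)+\rho_+\rho_-\zeta+\sigma_+\sigma_-z\big),\label{H}\\
l_i[k_j-k_{j'},L]=-q^{-1}\mathcal D\zeta(t_j+t_{j'}z\zeta).\label{HD}
\end{gather}

If $l_i=0$, then $\mathcal D=0$. In this case $H=-q^{-1}(t_j+t_{j'})\,e_+\cdot e_-^*/(1-xy)$ is not a polynomial, contradicting (\ref{H}). So we may take $l_i=1$.

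All links then lie in the classes of $i$ and $j$. Indeed, by (\ref{tri}) the only other possibility is an edge $\{i',c\}$, which would leave a single non-zero term in an off-diagonal entry of $K(x)K(1/x)$. In particular free indices exist.

Both edges are present. Suppose $e_-=0$; the case $e_+=0$ is the same. Then $B[i,i';b]$ reduces to (\ref{B1}). By (\ref{lone}), the functions $k_i$, $k_{j'}$ and the free $k_b$ vanish with $L$ at $z=\pm1$. At these points $B[i,j';b]$ becomes
\[
e_+(z)\big(p^+_{bj'}k_{j'}(y)-p_{bj'}k_b(y)\big)=0.
\]
Taking $b=j'$ and then a free $b$ gives $e_+(\pm1)=0$, a contradiction. Thus an index with two links has a loop and both edges. We call it \emph{full}.

Setting $(z,\zeta)=(1,-1)$ in (\ref{HD}) gives $\mathcal D(t_j-t_{j'})=0$. Suppose there is a free index $b<j$. Put $m_j=k_j-k_b$ and $m_{j'}=k_{j'}-k_b$. Put $m_i=k_i-k_b$ if $b<i$, and $m_i=0$ if $b>i$. The equation $B[i,i';b]$ is $H+[k_b,L]+m_i\cdot L=0$. Subtract it from (\ref{H}). The limit $\zeta\to0$ determines $m_i$, and $[m_j-m_i,L]/\zeta$ must be symmetric in $z,\zeta$. We obtain
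\begin{gather}
\rho_+\rho_-=\sigma_+\sigma_-,\qquad m_i=\delta L/z,\notag\\
m_j=m_i+q^{-1}t_j\rho_+e_-+\gamma L,\qquad m_{j'}=m_i+q^{-1}t_j\rho_-e_++\gamma'L,\label{m}
\end{gather}
with constants $\delta,\gamma,\gamma'$. The differences $B[i,d;d]-B[i,d;b]$ for $d=j,j'$ now read
\[
(\delta+\gamma\zeta)\{\tilde e_-\}=t_jl_{j'}\{e_+\},\qquad
(\delta+\gamma'\zeta)\{\tilde e_+\}=t_jl_j\{e_-\}+(t_{j'}-t_j)l_j\zeta\{\tilde e_-\}.
\]
Hence
\begin{equation}
\gamma=0,\qquad\gamma'e_+=(t_{j'}-t_j)l_je_-,\qquad\delta\tilde e_-=t_jl_{j'}e_+,\qquad\delta\tilde e_+=t_jl_je_-.\label{ll}
\end{equation}

\subsection{A full $4\times4$ block}

Suppose both classes contain a full index. After an exchange there is a free $b<j$. By (\ref{ll}), $\delta\ne0$. So no free index lies between $i$ and $j$, that is, $j=i+1\ge3$. The torus and a rescaling bring the data to
\[
l_i=l_j=l_{j'}=1,\qquad\delta=t_j,\qquad e_+=e,\qquad e_-=\tilde e.
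\]
The condition on $\mathcal D$ becomes (\ref{sr}), for a suitable sign of $\sqrt\xi$.

These data determine $K$:
\begin{itemize}
\item Equations (\ref{m}) and (\ref{ll}) give $k_i,k_j,k_{j'}$ relative to any $k_b$ with $b<i$. They hold equally with $k_{b'}/x^2$ in place of $k_b$.
\item For $j<b<j'$, the equations $B[i,i';b]$ and $B[i,j';b]$ give $[k_{j'}-k_b,L]$ and $[k_{j'}-k_b,e]$, hence $k_{j'}-k_b$.
\item By (a), the pairs $J_i$ and $J_{i-1}$ give the remaining differences, hence $(x^2-1)k_1$.
\item Row $i$ of the unitarity relation gives $k_{i'j}$ and $k_{i'j'}$. Rule (a) gives their partners, and unitarity then gives $k_{i'i}$.
\end{itemize}
It therefore suffices to exhibit one solution for each $e$.

\medskip\noindent\textbf{Family VII.} Let $2\le i<n$, $j=i+1$, and let $e$ obey (\ref{sr}). The diagonal of $K$ is $L\Lambda+D_i(e)$, where $\Lambda$ has $\ell=i-1$, $r=j$ and
\[
(\gamma_1,\gamma_2,\delta_1,\delta_2)=\big(t_{j'},\ -t_j,\ -t_j\sqrt\xi/q,\ qt_{j'}/\sqrt\xi\big).
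\]
The links are standard, with
\[
\psi_{ii}=\psi_{jj}=\psi_{j'j'}=\psi_{i'i'}=L,\qquad\psi_{ij}=-\psi_{j'i'}=e,\qquad\psi_{ij'}=-\psi_{ji'}=\tilde e.
\]

Let first $\sigma=-\rho$, and expand $\Omega$ in powers of $\rho$. The constant term vanishes by Family II, and the terms of degree three and four vanish by Family VI. Family I with $\ell=i-1$, $r=j$ has a full block. It has the present form with $\rho=\pm(1+q)$, the two signs being torus-conjugate. So the terms of degree one and two vanish too.

Now let $j=n$ and $\epsilon_n=1$, with $e$ arbitrary. Crossing and (\ref{E}) hold by (a), (c) and Section 3.1. Let $K_4$ be the $4\times4$ block, in the basis $|i\rangle,|j\rangle,|j'\rangle,-|i'\rangle$. Put
\[
\mathsf K(e)=\begin{pmatrix}e&-qL\\ L&e^*\end{pmatrix},\qquad M=q^{-1}\mathsf K(\tilde e)\otimes\mathsf K(e)\big|_{z=0}.
\]
Multiplication gives $(K_4-k_1)(1+zM)=(x^2-1)k_1=L^2/z+e\tilde e/q$. Thus $K_4=k_1g_\mu(x)$ with the matrix argument $\mu=qM/\sqrt\xi$, a Baxterized form of the kind found in \cite{IO}. The equations $B$ with an index outside the block are the matrix version of $Q_{ab}=0$, so they hold.

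Subtract these from the equations $B$ inside the block, using (\ref{coc}) when $a=d$. The differences contain only $K_4-k_1$ as a function of $z$, and do not depend on $n$. We may therefore check them for $D_2^{(1)}$, where $x=z$, keeping $k_1$ as an auxiliary function. There, in the above basis, $R$ is proportional to the tensor product of two six-vertex matrices, and $-qLK_4=\mathsf K(\tilde e)\otimes\mathsf K(e)$. Each factor is a six-vertex $K$-matrix \cite{dV}. So the differences vanish, and the Criterion applies.

\subsection{A single full index}

Finally, suppose neither $j$ nor $j'$ is full. Unitarity excludes a loop at $i'$, so all links are at $i$. A torus limit keeps either edge alone. Hence the diagonal is one that admits each of the two edges in Section 5.2. There are three cases.
\begin{itemize}
\item $\mathcal D\ne0$. Then $j=n$, $\epsilon_n=1$ and $k_n\ne k_{n+1}$. A diagonal of Family V with $\alpha\beta\ne0$ admits only one of the edges. So the diagonal is $D_{n-1}(e)$, which includes the case $\alpha=0$ at $\rho\sigma=0$.
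\item $\mathcal D=0$ and $j>2$. By (\ref{m}) both edges are multiples of $1-z$, for one sign of $\sqrt\xi$. So the diagonal is $D_\ell(e)$ with $i\le\ell<j$. By (\ref{m}), $k_b\ne k_j$ for $i<b<j$, so $j=\ell+1$.
\item $\mathcal D=0$ and $(i,j)=(1,2)$. The diagonals admitting two proportional edges here are $D_1(e)$ and, for $\epsilon_0=1$, the image of $D_{n-1}(e)$ under the exchange.
\end{itemize}
The diagonal fixes the edges up to the torus. The equation $B[i,i';j]$ is linear in $l_i$ and fails at $l_i=0$, so it fixes the loop.

\medskip\noindent\textbf{Family VIII.} The diagonal is $D_\ell(e)$, with $j=\ell+1$. The links are standard, and for some $i\le\ell$,
\[
\psi_{ii}=L,\qquad\psi_{ij}=e,\qquad\psi_{ij'}=\tilde e.
\]
For $\epsilon_n=1$ and $\ell=n-1$ one may instead take $\psi_{nn}=L$, $\psi_{n-1,n}=e$, $\psi_{n,n+2}=-\tilde e$.

\medskip To see that these are solutions, start from Family VII, whose formulas extend to $i=1$ by the same expansion in $\rho$. Replace $e$ by $se$, and use the torus to multiply each link by $s$ for every end at the chosen index and by $1/s$ for every end at its conjugate. Divide by $s^2$ and let $s\to\infty$. This gives the case $i=\ell$ and the additional variant.

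Moving $i$ to a smaller index leaves the equations of the Criterion unchanged. Indeed, $k_b=k_i$ and $k_{b'}=k_{i'}$ for $b\le\ell$, while $p_{ab}+p^+_{ba}$ and $p^+_{bd}-p_{bd}$ do not depend on the order of the indices.

All cases have now been treated, and the Theorem is proved.

\section{Conclusion}

For $n\ge3$ the invertible $K$-matrices of the three series fall into four groups.
\begin{itemize}
\item Family I is dense on its support. Its members with $\ell=0$ correspond to the general and reduced solutions of \cite{LM}. The case $\ell=0$, $r=n$ is now proved to be the only one without zero entries.
\item Families II--IV are the non-diagonal symmetrizable solutions with at most two entries in each row and column. For $C_n^{(1)}$ and $D_n^{(1)}$, this determines the class to which the conjecture of \cite{RV1} refers. Family II with $\ell=0$, $r=n$ has $n+2$ free parameters for $C_n^{(1)}$ and $n+1$ for $A_{2n-1}^{(2)}$, so it is not a reduction of the $n$-parameter solution of \cite{LM}.
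\item Family VII has one full $4\times4$ block.
\item Families V, VI and VIII are triangular in a reordered basis and include all diagonal solutions.
\end{itemize}

For the untwisted models, matrices of the kinds II--IV and VII were found in \cite{RV1}. We claim no priority for them, and we have not matched the two parametrizations entry by entry. The triangular families are analogues of the type $A$ solutions of \cite{RV2}. We know of no earlier description of them for general $n$, nor of Family I with $\ell>0$, $r<n$ and $r-\ell\ge3$.

The regular solutions are easy to select. In the normalizations above, a non-diagonal member can be rescaled to $K(1)=1$ exactly when its diagonal has a pole at $x=1$.

We have not treated $n\le2$, roots of unity, or identically singular $K$.

\end{document}
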